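\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

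\title{A short proof that conformal nets come from unitary VOAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Henriques and Tener proved that the finite energy vectors of a conformal net form a unitary vertex operator algebra (VOA), and that the smeared fields of this VOA generate the net. Their proof uses the representation theory of the semigroup of annuli. We give a short proof that uses only the standard structure theory of conformal nets and elementary complex analysis in the disc. The main step is to show that the finite energy vectors are a core for the fields of Fredenhagen and J\"or\ss. Diffeomorphism covariance is needed only to supply the conformal vector.
\end{abstract}

\tableofcontents

\section{Introduction}

A unitary chiral conformal field theory can be axiomatized through its fields or through its bounded observables:
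\begin{itemize}
\item \underline{Vertex operator algebras} record the fields at a point. There is a graded inner product space $V$, and each $v\in V$ has a field $Y(v,z)$, which is a formal series of operators on $V$.
\item \underline{Conformal nets} record the observables in an interval. There is a Hilbert space $H_0$, and each interval $I\subset S^1$ has a von Neumann algebra $\cA(I)$ acting on $H_0$.
\end{itemize}

Carpi, Kawahigashi, Longo and Weiner \cite{CKLW18} passed from the first description to the second by smearing the fields against test functions on $S^1$. Their construction applies to every unitary VOA $V$ that is \emph{AQFT-local}, meaning that smeared fields with disjoint supports commute strongly \cite{RTT22}. It produces a conformal net $\cA_V$. Henriques and Tener \cite{HT25} showed that all conformal nets are obtained in this way, and the purpose of this article is to give a short proof of their theorem. As they do, we include the finite-dimensionality of the $L_0$-eigenspaces in the definition of a conformal net.\footnote{They have since shown that it follows from the other axioms \cite{HT26a}.}

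\begin{thmalpha}\label{thm: A}
Let $\cA$ be a conformal net on $H_0$. The finite energy vectors $V\subset H_0$ form a unitary vertex operator algebra in a canonical way. This VOA is AQFT-local, and the net $\cA_V$ that it generates is $\cA$.
\end{thmalpha}

The VOA is constructed in Theorem~\ref{thm: VOA}, it is shown to be unitary in Theorem~\ref{thm: unitary}, and the net is recovered in Theorem~\ref{thm: net}. The structure is canonical because it is the only one whose smeared fields are affiliated with $\cA$ (Proposition~\ref{prop: unique}). In particular it is the structure found in \cite{HT25}, and we recover their converse statement as well:

\begin{thmalpha}\label{thm: B}
If $\cA=\cA_W$ for an AQFT-local unitary VOA $W$, then the VOA provided by Theorem~\ref{thm: A} is $W$.
\end{thmalpha}

The proof in \cite{HT25} attaches bounded operators to annuli that are decorated with intervals and points. It rests on two earlier papers about the semigroup of annuli and its representations, on coordinate-free conformal nets, and on the theory of geometric vertex algebras. We use none of these, and return instead to an older approach.

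If $v\in V$ is quasi-primary and $f$ is a test function, then the vector $v[f]$ that ought to equal $Y(v,f)\Omega$ is determined by the action of the M\"obius group. For $f$ supported in $I$, locality then forces
\begin{equation}\label{eq: intro}
Y(v,f)\,x\Omega=x\,v[f]\qquad\text{for all } x\in\cA(I)'.
\end{equation}
Fields of this kind were constructed by Fredenhagen and J\"or\ss{} \cite{FJ96}. In \cite[\S9]{CKLW18} they are defined by \eqref{eq: intro}, and are shown to give a VOA provided that they satisfy polynomial energy bounds. Without that assumption, \cite{RTT22} obtains a VOA on a subspace of $V$. The obstacle is that the domain in \eqref{eq: intro} depends on $I$ and has no evident relation to $V$.

We prove directly that $V$ is a core for the closure of \eqref{eq: intro} (Theorem~\ref{thm: core}). The key estimate says that, for every $\eps>0$, there are operators $y_n\in\cA(I)$ with
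\begin{equation}\label{eq: intro 2}
\|y_n\|=O(e^{\eps n}),\qquad \|y_n\Omega-v[f]\|=O(e^{-n}).
\end{equation}
Given this, take $x$ localized away from $\supp f$ and consider the holomorphic functions $w\mapsto y_nw^{L_0}x\Omega$ on the unit disc. They grow slowly on the circle, and by locality they converge quickly on an arc around $1$. So they converge on a region that joins this arc to the origin. The values of the limit on the arc describe the field on the domain in \eqref{eq: intro}, and its Taylor coefficients describe the field on $V$. By unique continuation, the two operators have the same closure. After this, the axioms of a unitary VOA follow from short computations.

Several ingredients are borrowed. We obtain \eqref{eq: intro 2} by inserting a weight into the average over rotations that appears in \cite[Lem.~6.1]{HT25}. The weight is a quenching function in the sense of Carleman, Goluzin and Krylov (see \cite{Aiz93}). Lemma~\ref{lem: adjoint}, and the arguments that recover the net and prove uniqueness, follow \cite[\S9]{CKLW18}. The deduction of locality from a uniform bound on the order of the fields is an idea of \cite{RTT22}. The new contributions are the estimate \eqref{eq: intro 2} and its use to prove the core theorem. We do not treat the results of \cite{HT25} on representations, or the polynomial energy bounds proved recently in \cite{HT26b}.

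Sections~\ref{sec: nets} and~\ref{sec: VOAs} contain definitions and the standard facts about nets that we quote. Section~\ref{sec: FJ} introduces the Fredenhagen--J\"or\ss{} fields, and Section~\ref{sec: core} proves the core theorem. We build the unitary VOA in Section~\ref{sec: construction}, and return to the net in Section~\ref{sec: back}.

\section{Conformal nets}\label{sec: nets}

We write $\bbD$ for the closed unit disc, $\Mob$ for its group of holomorphic automorphisms, and $\sigma$ for the rotation invariant probability measure on $S^1$. Intervals $I\subset S^1$ are closed, and $I'$ is the closure of the complement of $I$. Inner products are linear in the second variable.

\begin{defn}\label{def: net}
A \emph{M\"obius covariant net} $\cA$ consists of a strongly continuous unitary representation $U$ of $\Mob$ on a Hilbert space $H_0$, a unit vector $\Omega$, and von Neumann algebras $\cA(I)\subset B(H_0)$ indexed by the intervals of $S^1$, such that:
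\begin{itemize}
\item $\cA(I)$ increases with $I$, commutes with $\cA(I')$, and satisfies $U(g)\cA(I)U(g)^*=\cA(gI)$.
\item $\Omega$ spans the $U$-invariant vectors, and is cyclic for $\bigvee_I\cA(I)$.
\item Rotation by $w\in S^1$ acts as $w^{L_0}$, where $L_0\ge0$ has finite-dimensional eigenspaces.
\end{itemize}
It is a \emph{conformal net} if $U$ is extended to a strongly continuous projective unitary representation of the group $\Diff(S^1)$ of orientation preserving diffeomorphisms, so that the covariance relation still holds, and $U(g)$ commutes with $\cA(I)$ whenever $g|_I=\id$.
\end{defn}

Let $V(n):=\ker(L_0-n)$, let $p_n$ be the projection onto $V(n)$, and let $V:=\bigoplus_{n\ge0}V(n)$ be the space of \emph{finite energy vectors}. The complexified Lie algebra of $\Mob$ acts on $V$ by operators $L_{-1},L_0,L_1$, with $L_n$ adjoint to $L_{-n}$ and $[L_m,L_n]=(m-n)L_{m+n}$. They are normalised so that the flow
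\[
g_t(z):=\frac{z\cosh t+\sinh t}{z\sinh t+\cosh t}
\]
of the vector field $(1-z^2)\partial_z$ acts by $U(g_t)=e^{t(L_{-1}-L_1)}$. We set $\alpha_w(x):=w^{L_0}xw^{-L_0}$ for $w\in S^1$, and $\vartheta(z):=\bar z$. The Fourier coefficients of a function on $S^1$ are $\hat f(n):=\int f(z)z^{-n}d\sigma(z)$.

We quote the following standard results.

\begin{thm}[\cite{GF93,BGL93,GL96}]\label{thm: standard}
Let $\cA$ be a M\"obius covariant net.
\begin{enumerate}[i)]
\item \emph{(Reeh--Schlieder)} $\Omega$ is cyclic and separating for every $\cA(I)$.
\item \emph{(Haag duality)} $\cA(I')=\cA(I)'$.
\item \emph{(Bisognano--Wichmann)} Let $I_+$ be the upper semicircle, and let $S=\Theta\Delta^{1/2}$ be the polar decomposition of the closure of $y\Omega\mapsto y^*\Omega$, $y\in\cA(I_+)$. Then
\[
\Delta^{it}=U(g_{\pi t}),\qquad \Theta U(g)\Theta=U(\vartheta g\vartheta),\qquad \Theta\cA(I)\Theta=\cA(\vartheta I).
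\]
In particular, the antiunitary involution $\Theta$ commutes with $L_{-1},L_0,L_1$.
\end{enumerate}
\end{thm}

\begin{thm}[{see \cite[\S3.2]{CKLW18}}]\label{thm: Virasoro}
If $\cA$ is a conformal net, then $L_{-1},L_0,L_1$ extend to a unitary representation $(L_n)_{n\in\bbZ}$ of the Virasoro algebra on $V$, with the following property. For real $f\in C^\infty(S^1)$, the closure $T(f)$ of $\sum\hat f(n)L_n$ is self-adjoint, and $e^{iT(f)}$ represents the diffeomorphism $\exp(f\partial_\theta)$.
\end{thm}

As in \cite[Lem.~6.1]{HT25}, finite-dimensionality is used through the fact that a dense subspace of a finite-dimensional space is the whole space. By the Reeh--Schlieder theorem, this gives
\begin{equation}\label{eq: onto}
(p_0+\dots+p_k)\,\cA(J)\Omega=V(0)\oplus\dots\oplus V(k)
\end{equation}
for every interval $J$ and every $k$.

A \emph{region} is an open subset $O\subset S^1$ that is neither empty nor dense. We let $\cA(O)$ be the von Neumann algebra generated by the $\cA(I)$ with $I\subset O$. The algebras of disjoint regions commute, and $\Omega$ is cyclic for both $\cA(O)$ and $\cA(O)'$. We also have
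\begin{equation}\label{eq: outer}
\textstyle\bigcap_{O\supset I}\cA(O)=\cA(I).
\end{equation}
Indeed, if $x$ belongs to the intersection, then $U(g)xU(g)^*\in\cA(I)$ for every $g\in\Mob$ that maps $I$ into its interior, and we may let $g\to1$.

A closed operator $X$ is \emph{affiliated} with a von Neumann algebra $M$ if $xX\subset Xx$ for all $x\in M'$. In that case the cutoffs $X^{(k)}:=X\,1_{[0,k]}(|X|)$ lie in $M$. They converge pointwise to $X$ on its domain, and their adjoints converge pointwise to $X^*$ on its domain.

\section{Vertex operator algebras}\label{sec: VOAs}

\begin{defn}\label{def: VOA}
A \emph{vertex operator algebra} is a graded vector space $V=\bigoplus_{n\ge0}V(n)$ with finite-dimensional pieces and $V(0)=\bbC\Omega$, together with a vector $\nu\in V(2)$ and a linear map $Y:V\to\End(V)[[z^{\pm1}]]$. For $v\in V(d)$ we write $Y(v,z)=\sum_nv_nz^{-n-d}$, and we extend $v\mapsto v_n$ linearly. The axioms are:
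\begin{itemize}
\item (\emph{vacuum}) $Y(\Omega,z)=\id$, and $Y(v,z)\Omega\in v+zV[[z]]$.
\item (\emph{locality}) For all $a,b\in V$ there is an $N$ such that $(z-w)^N[Y(a,z),Y(b,w)]=0$.
\item (\emph{conformal vector}) The modes $L_n:=\nu_n$ satisfy the Virasoro relations, $L_0$ acts on $V(k)$ as $k$, and $v_nV(k)\subset V(k-n)$ for all $v$.
\item (\emph{translation}) $Y(L_{-1}v,z)=[L_{-1},Y(v,z)]=\frac{d}{dz}Y(v,z)$.
\end{itemize}
\end{defn}

\begin{defn}
A VOA is \emph{unitary} if it is equipped with an inner product with $\|\Omega\|=1$ and an antilinear involution $\Theta$ fixing $\Omega$ and $\nu$, such that $\Theta v_n\Theta=(\Theta v)_n$ and
\begin{equation}\label{eq: invariance}
\langle u',v_nu\rangle=\langle(v^\dagger)_{-n}u',u\rangle,\qquad\text{where } v^\dagger:=e^{L_1}(-1)^{L_0}\Theta v,
\end{equation}
for all $u,u',v\in V$.\footnote{This is the usual condition $\langle u',Y(v,z)u\rangle=\langle Y(e^{\bar zL_1}(-\bar z^{-2})^{L_0}\Theta v,\bar z^{-1})u',u\rangle$, written out in modes.}
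\end{defn}

For a unitary VOA and $f\in C^\infty(S^1)$, the series $\sum\hat f(n)v_n$ converges pointwise on $V$ to a closable operator on the Hilbert space completion \cite[\S2.4]{RTT22}. Its closure is the \emph{smeared field} $Y(v,f)$. (For the VOA that we construct, these facts will come out of the proof.)

\begin{defn}
A unitary VOA $V$ is \emph{AQFT-local} if $Y(a,f)$ and $Y(b,h)$ are affiliated with commuting von Neumann algebras whenever $f$ and $h$ have disjoint supports. We then write $\cA_V(I)$ for the smallest von Neumann algebra with which all the $Y(v,f)$, $\supp f\subset I$, are affiliated.
\end{defn}

By \cite[Prop.~4.8]{RTT22}, $\cA_V$ is a conformal net, for the action of $\Diff(S^1)$ that integrates the Virasoro modes of $V$.

\section{The Fredenhagen--J\"or\ss{} fields}\label{sec: FJ}

From now on, $\cA$ is a fixed conformal net and $V$ is its space of finite energy vectors. This section reviews material from \cite{FJ96} and \cite[\S9 and App.~B]{CKLW18}, with proofs.

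\subsection{Smeared quasi-primary vectors}

Let $Q(d):=V(d)\cap\ker L_1$ be the space of \emph{quasi-primary} vectors of weight $d$. For $v\in Q(d)$ we have $L_1L_{-1}^nv=n(n+2d-1)L_{-1}^{n-1}v$, so that $\|L_{-1}^nv/n!\|^2=\binom{n+2d-1}{n}\|v\|^2$. It follows that $V(0)=\bbC\Omega$, that $L_{-1}$ is injective on $V(n)$ for $n\ge1$, and that
\begin{equation}\label{eq: decomposition}
V=\bbC\Omega\oplus\bigoplus_{d\ge1,\,k\ge0}L_{-1}^kQ(d).
\end{equation}
It also follows that $v(z):=e^{zL_{-1}}v$ is a holomorphic $H_0$-valued function on $|z|<1$, and that $L_mv(z)=\big(z^{m+1}\partial_z+d(m+1)z^m\big)v(z)$ for $m=-1,0,1$. Integrating these relations gives
\begin{equation}\label{eq: coherent}
U(g)\,v(z)=g'(z)^d\,v(gz)\qquad(g\in\Mob).
\end{equation}

For $f\in C^{d+1}(S^1)$, define
\[
v[f]:=\sum_{n\ge0}\hat f(-n-d)\,\frac{L_{-1}^nv}{n!}=\lim_{r\to1^-}\int f(z)z^d\,v(rz)\,d\sigma(z).
\]
The sum converges in $H_0$, and depends continuously on $f\in C^{d+1}(S^1)$. For $u\in V$, the function $q_u(z):=\langle u,v(z)\rangle$ is a polynomial. So \eqref{eq: coherent} yields
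\begin{equation}\label{eq: matrix element}
\langle u,U(g)v[f]\rangle=\int f(z)\,z^dg'(z)^d\,q_u(gz)\,d\sigma(z).
\end{equation}
On the circle we have $zg'(z)=|g'(z)|\,g(z)$, and a change of variables gives the first of the formulas
\begin{equation}\label{eq: covariance of vectors}
U(g)v[f]=v[\beta_gf],\qquad \Theta v[f]=(\Theta v)[\,\overline{f\circ\vartheta}\,],
\end{equation}
where $\beta_gf:=(|g'|^{d-1}f)\circ g^{-1}$. The second holds because $\Theta$ is antilinear and commutes with $L_{-1}$. We put $v^\dagger:=(-1)^d\Theta v\in Q(d)$, in accordance with \eqref{eq: invariance}.

\begin{lem}\label{lem: adjoint}
Let $v\in Q(d)$, and let $f\in C^{d+1}(S^1)$ be supported in a region $O$. Then
\[
\langle x^*\Omega,v[f]\rangle=\langle v^\dagger[\bar f],x\Omega\rangle\qquad\text{for all }x\in\cA(O)'.
\]
\end{lem}

\begin{proof}
By a partition of unity and M\"obius covariance, we may assume that $f$ is supported in the interior of $I_+$ and that $x\in\cA(I_+)'$. The identity $\langle x^*\Omega,\xi\rangle=\langle S\xi,x\Omega\rangle$ holds for $\xi\in\cA(I_+)\Omega$, hence on the whole domain of $S=\Theta\Delta^{1/2}$. By \eqref{eq: covariance of vectors}, it therefore suffices to show that $\Delta^{1/2}\xi=\eta$, where $\xi:=v[f]$ and $\eta:=(-1)^dv[f\circ\vartheta]$.

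The map $g_t$ makes sense for complex $t$, and satisfies
\[
\frac{1-g_tz}{1+g_tz}=e^{-2t}\,\frac{1-z}{1+z},\qquad g_t'(z)=\frac{1-(g_tz)^2}{1-z^2},\qquad g_{t-i\pi/2}(z)=g_t(1/z).
\]
If $z\in\supp f$ then $\frac{1-z}{1+z}\in-i\bbR_{>0}$, so $g_tz\in\bbD$ for all $t$ in the strip $-\frac\pi2\le\operatorname{Im}t\le0$. Hence, for $u\in V$, formula \eqref{eq: matrix element} extends $G(t):=\langle u,\Delta^{it/\pi}\xi\rangle$ to a bounded continuous function on the strip that is holomorphic inside it. Substituting $z\mapsto1/z$ in the integral shows that $G(t-i\pi/2)=\langle u,\Delta^{it/\pi}\eta\rangle$ for real $t$.

Now integrate $e^{-(t+i\pi/2)^2}G(t)$ along the two edges of the strip. The two integrals are equal for every $u\in V$. This says that $\big(\lambda^{1/2}\chi(\lambda)\big)(\Delta)\,\xi=\chi(\Delta)\eta$, where $\chi(\lambda):=\int_\bbR e^{-t^2}\lambda^{it/\pi}dt$. Since $\chi>0$, the spectral theorem shows that $\xi$ is in the domain of $\Delta^{1/2}$, and that $\Delta^{1/2}\xi=\eta$.
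\end{proof}

\subsection{Construction of the fields}

For a region $O$, let $\cF(O)\subset H_0$ be the linear span of the vectors $v[f]$, where $d\ge0$, $v\in Q(d)$, and $f\in C^{d+1}(S^1)$ is supported in $O$. Since $\cA(O)'\Omega$ is dense, Lemma~\ref{lem: adjoint} shows that $v[f]\mapsto v^\dagger[\bar f]$ extends to an antilinear involution $\xi\mapsto\xi^\dagger$ of $\cF(O)$. It also shows that
\[
\langle x_1\Omega,x_2\xi\rangle=\langle x_1\xi^\dagger,x_2\Omega\rangle\qquad\text{for } x_1,x_2\in\cA(O)'.
\]
The operator in the next definition is therefore closable.

\begin{defn}
For $\xi\in\cF(O)$, the \emph{Fredenhagen--J\"or\ss{} field} $\phi_O(\xi)$ is the closure of the operator $x\Omega\mapsto x\xi$, where $x\in\cA(O)'$.
\end{defn}

The following properties are immediate.
\begin{enumerate}[(F1)]
\item $\phi_O(\xi)$ is affiliated with $\cA(O)$ and maps $\Omega$ to $\xi$. Every closed operator with these two properties extends $\phi_O(\xi)$.
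\item $\phi_O(\xi^\dagger)\subset\phi_O(\xi)^*$.
\item $U(g)\phi_O(\xi)U(g)^*=\phi_{gO}(U(g)\xi)$ for $g\in\Mob$, and $\Theta\phi_O(\xi)\Theta=\phi_{\vartheta O}(\Theta\xi)$.
\end{enumerate}

\section{The finite energy vectors form a core}\label{sec: core}

\subsection{Approximation by local operators}

We first approximate a finite energy vector, using an interval that covers most of the circle.

\begin{lem}\label{lem: Carleman}
Let $v\in V(d)$ and $\eps>0$. There are an interval $J$ not containing $-1$, and operators $x_n\in\cA(J)$, such that $\|x_n\|=O(e^{\eps n})$ and $\|x_n\Omega-v\|=O(e^{-n})$.
\end{lem}

\begin{proof}
The function
\[
h(w):=\eps\Big(1-\frac{1+\eps-w}{1+\eps+w}\Big)
\]
is holomorphic near $\bbD$. It satisfies $\operatorname{Re}h\le\eps$ on $\bbD$, $h(0)=0$, and $h(-1)=-2$. Choose an open arc $E$ centred at $-1$ on which $\operatorname{Re}h\le-1$. Then choose an interval $J_0$ centred at $1$, so short that the interval $J:=\bigcup_{w\in S^1\setminus E}wJ_0$ does not contain $-1$.

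By \eqref{eq: onto} there is an $x\in\cA(J_0)$ with $(p_0+\dots+p_d)x\Omega=v$. The function $e^{nh(w)}w^{L_0-d}x\Omega$ is then continuous on $\bbD$, holomorphic in the interior, and equal to $v$ at $w=0$. By the mean value property,
\[
v=\int_{S^1}e^{nh(w)}w^{-d}\,\alpha_w(x)\Omega\;d\sigma(w).
\]
The part of this integral over $E$ has norm at most $e^{-n}\|x\|$. The remaining part is $x_n\Omega$, where
\[
x_n:=\int_{S^1\setminus E}e^{nh(w)}w^{-d}\,\alpha_w(x)\,d\sigma(w)\in\cA(J)
\]
has norm at most $e^{\eps n}\|x\|$.
\end{proof}

Next we use M\"obius transformations to shrink $J$ onto the support of the test function.

\begin{prop}\label{prop: approximation}
Let $\xi\in\cF(O)$ and $\eps>0$. There are operators $y_n\in\cA(O)$ such that $\|y_n\|=O(e^{\eps n})$ and $\|y_n\Omega-\xi\|=O(e^{-n})$.
\end{prop}

\begin{proof}
We may assume that $\xi=v[f]$ with $v\in Q(d)$. Take $J$ and $x_n$ from Lemma~\ref{lem: Carleman}. For $s>0$ and $\zeta\in S^1$, let
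\[
\gamma_{s,\zeta}(z):=\zeta\,\frac{z+e^{-s}}{1+e^{-s}z}.
\]
As $s\to0$, the interval $\gamma_{s,\zeta}J$ shrinks to the point $\zeta$, uniformly in $\zeta$, because $-1\notin J$. So there is a $\delta>0$ such that $\gamma_{s,\zeta}J\subset O$ whenever $s\le\delta$ and $\zeta\in\supp f$.

By \eqref{eq: coherent} at $z=0$, we have $U(\gamma_{s,\zeta})v=(1-e^{-2s})^d\zeta^d\,v(e^{-s}\zeta)$. Comparing homogeneous components, we get
\begin{equation}\label{eq: heat}
L_0^ke^{-sL_0}\xi=(2\sinh s)^{-d}\int\big((i\partial_\theta)^kf\big)(\zeta)\;U(\gamma_{s,\zeta})v\;d\sigma(\zeta)\qquad(0\le k\le d+1).
\end{equation}
Substitute this into Taylor's formula
\[
\xi=\sum_{k=0}^d\frac{\delta^k}{k!}\,L_0^ke^{-\delta L_0}\xi+\int_0^\delta\frac{s^d}{d!}\,L_0^{d+1}e^{-sL_0}\xi\;ds,
\]
which holds on each eigenspace of $L_0$. Since $s^d(2\sinh s)^{-d}$ is bounded, the result is an expression
\[
\xi=\int U(g)v\;d\mu(g),
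\]
where $\mu$ is a complex measure of finite total variation, carried by $\{g\in\Mob:gJ\subset O\}$. Now set $y_n:=\int U(g)x_nU(g)^*\,d\mu(g)\in\cA(O)$. Then $\|y_n\|\le\|\mu\|\,\|x_n\|$ and $\|y_n\Omega-\xi\|\le\|\mu\|\,\|x_n\Omega-v\|$.
\end{proof}

\subsection{The core theorem}

We need two facts about holomorphic functions with values in a Hilbert space. Let $E\subset S^1$ be an open arc, and let $\omega$ be its harmonic measure, that is, the Poisson integral of $1_E$. The first fact is the \emph{two-constants theorem}. If $F$ is continuous on $\bbD$ and holomorphic in the interior, and if $\|F\|\le a$ on $E$ and $\|F\|\le b$ on $S^1$, then
\begin{equation}\label{eq: two constants}
\|F(w)\|\le a^{\omega(w)}\,b^{1-\omega(w)}\qquad(|w|<1).
\end{equation}
This holds because $\log|\langle\eta,F\rangle|$ is subharmonic for every vector $\eta$. The second fact is the usual argument behind the Reeh--Schlieder theorem:

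\begin{lem}\label{lem: span}
Let $D$ be a connected open subset of the open unit disc that contains $0$, and suppose that $D\cup E$ is a neighbourhood of $E$ in $\bbD$. Let $\Phi$ be continuous on $D\cup E$ and holomorphic on $D$. Then the values of $\Phi$ on $E$ have the same closed linear span as the Taylor coefficients of $\Phi$ at $0$.
\end{lem}

\begin{proof}
By Schwarz reflection and the identity theorem, a vector $\eta$ is orthogonal to either one of these sets if and only if $\langle\eta,\Phi\rangle$ vanishes identically.
\end{proof}

\begin{thm}\label{thm: core}
For every region $O$ and every $\xi\in\cF(O)$, the space $V$ is contained in the domain of $\phi_O(\xi)$, and is a core for it.
\end{thm}

\begin{proof}
Choose a region $O_0$ with $\overline{O_0}\subset O$ and $\xi\in\cF(O_0)$, and an interval $J$ disjoint from $\overline O$. Let $E$ be an open arc around $1$, so short that
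\[
O_0\subset wO\quad\text{and}\quad wJ\cap O=\emptyset\qquad\text{for all }w\in E.
\]
Let $\omega$ be its harmonic measure, and put $\eps:=\omega(0)/3$. The set $D:=\{|w|<1:\omega(w)>2\eps\}$ is bounded by $E$ and a circular arc with the same endpoints, and it contains $0$:
\[
\begin{tikzpicture}[scale=1.3]
\fill[blue!15] (30:1) arc (50.2:309.8:.65) arc (-30:30:1);
\draw (0,0) circle (1);
\draw[dashed] (30:1) arc (50.2:309.8:.65);
\draw[line width=2pt] (-30:1) arc (-30:30:1);
\fill (0,0) circle (.025);
\node[scale=.8] at (.1,-.15) {$0$};
\node at (.5,.2) {$D$};
\node at (1.25,0) {$E$};
\end{tikzpicture}
\]
For this $\eps$, Proposition~\ref{prop: approximation} provides approximants $y_n\in\cA(O_0)$ of $\xi$.

\emph{Step 1: a holomorphic function.}
Let $x\in\cA(O)'$, and consider $F_n(w):=(y_{n+1}-y_n)w^{L_0}x\Omega$. On $S^1$ we have $\|F_n\|\le Ce^{\eps n}$. For $w\in E$, the operator $\alpha_w(x)$ commutes with $\cA(O_0)$. Hence $F_n(w)=\alpha_w(x)(y_{n+1}-y_n)\Omega$, and $\|F_n(w)\|\le Ce^{-n}$. By \eqref{eq: two constants},
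\[
\|F_n(w)\|\le Ce^{n(\eps-\omega(w))}\le Ce^{-\eps n}\qquad(w\in D).
\]
So the limit
\[
\Phi_x(w):=\lim_{n\to\infty}\big(w^{L_0}x\Omega,\;y_nw^{L_0}x\Omega\big)\in H_0\oplus H_0
\]
exists uniformly on $D\cup E$, and $\Phi_x$ satisfies the hypotheses of Lemma~\ref{lem: span}. Its values on $E$ are
\[
\Phi_x(w)=\big(\alpha_w(x)\Omega,\;\alpha_w(x)\xi\big).
\]
Its Taylor coefficients at $0$ are the limits $\lim_n(p_kx\Omega,\,y_np_kx\Omega)$, which in particular exist. Since $\cA(J)\subset\cA(O)'$, it follows from \eqref{eq: onto} that $Xu:=\lim_ny_nu$ exists for every $u\in V$. The Taylor coefficients of $\Phi_x$ lie in the graph of this operator $X:V\to H_0$.

\emph{Step 2: comparison of graphs.}
If $x\in\cA(J)$, then $\alpha_w(x)\in\cA(O)'$ for all $w\in E$. The values of $\Phi_x$ on $E$ therefore lie in the graph of $\phi_O(\xi)$, and by Lemma~\ref{lem: span} so do its Taylor coefficients. By \eqref{eq: onto}, this shows that $X\subset\phi_O(\xi)$.

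Conversely, for any $x\in\cA(O)'$, Lemma~\ref{lem: span} shows that $\Phi_x(1)=(x\Omega,x\xi)$ lies in the closure of the graph of $X$. Hence $\phi_O(\xi)=\overline X$.
\end{proof}

\section{The vertex operator algebra of a conformal net}\label{sec: construction}

\subsection{Modes and locality}

By (F2) and Theorem~\ref{thm: core}, for $u\in V$ the vector $\phi_O(\xi)u$ is characterised by
\begin{equation}\label{eq: weak}
\langle x\Omega,\phi_O(\xi)u\rangle=\langle x\xi^\dagger,u\rangle\qquad\text{for all }x\in\cA(O)'.
\end{equation}
It is therefore linear in $\xi$, and does not change when $O$ is enlarged.

Let $v\in Q(d)$. If $f\in C^{d+1}(S^1)$ is supported in a region $O$, we set
\[
\phi(v,f):=\phi_O(v[f])|_V:V\to H_0.
\]
This does not depend on $O$, as one sees by intersecting two choices. Fix a smooth real partition of unity $1=\chi_1+\chi_2$ with each $\chi_i$ supported in a region. For arbitrary $f\in C^{d+1}(S^1)$, we set $\phi(v,f):=\phi(v,\chi_1f)+\phi(v,\chi_2f)$. By linearity, this agrees with the first definition when both apply. It is linear in $v$ and in $f$, and we have
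\begin{equation}\label{eq: adjoint of fields}
\phi(v,f)\Omega=v[f],\qquad\langle u',\phi(v,f)u\rangle=\langle\phi(v^\dagger,\bar f)u',u\rangle\qquad(u,u'\in V).
\end{equation}
By \eqref{eq: weak}, each of the maps $C^{d+1}(S^1)\to H_0:f\mapsto\phi(v,\chi_if)u$ has closed graph. So
\begin{equation}\label{eq: order}
\|\phi(v,f)u\|\le C_{v,u}\,\|f\|_{C^{d+1}}.
\end{equation}
The point here is that the number of derivatives does not depend on $u$.

We define the \emph{modes} of $v\in Q(d)$ by $v_n:=\phi(v,z^n)$, and put $Y(v,z):=\sum_nv_nz^{-n-d}$.

\begin{lem}\label{lem: modes}
For $v\in Q(d)$ we have $v_nV(k)\subset V(k-n)$ and $Y(v,z)\Omega=e^{zL_{-1}}v$, and
\[
[L_{-1},v_n]=(1-d-n)\,v_{n-1},\qquad[L_1,v_n]=(d-1-n)\,v_{n+1}.
\]
\end{lem}

\begin{proof}
The formula for $Y(v,z)\Omega$ restates that $v_n\Omega=v[z^n]$. By (F2), (F3) and \eqref{eq: covariance of vectors}, for $u,u'\in V$ and $g\in\Mob$ we have
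\[
\big\langle U(g)^*u',\phi(v,f)u\big\rangle=\big\langle\phi(v^\dagger,\beta_g\bar f)u',U(g)u\big\rangle.
\]
This holds first for $f$ supported in a region, and then for all $f$ by linearity. Take $f=z^n$. When $g$ is rotation by $w$, we get $w^{L_0}v_nw^{-L_0}=w^{-n}v_n$, which is the first claim. When $g=g_t$, we may differentiate at $t=0$, thanks to \eqref{eq: order}. Since
\[
\tfrac d{dt}\big|_{t=0}\,\beta_{g_t}z^n=(1-d-n)z^{n-1}-(d-1-n)z^{n+1},
\]
we get $[L_{-1}-L_1,v_n]=(1-d-n)v_{n-1}-(d-1-n)v_{n+1}$. Separating degrees completes the proof.
\end{proof}

\begin{lem}\label{lem: locality}
For $a\in Q(d_a)$ and $b\in Q(d_b)$, we have $(z-w)^N[Y(a,z),Y(b,w)]=0$ with $N=d_a+d_b+6$.
\end{lem}

\begin{proof}
Fix $u,u'\in V$, and consider the bilinear form
\[
B(f,h):=\langle\phi(a^\dagger,\bar f)u',\phi(b,h)u\rangle-\langle\phi(b^\dagger,\bar h)u',\phi(a,f)u\rangle
\]
on $C^\infty(S^1)$. By \eqref{eq: order}, it is continuous, and $B(z^m,z^n)=\langle u',[a_m,b_n]u\rangle$ is $O\big((1+|m|+|n|)^{d_a+d_b+2}\big)$. It is therefore given by a distribution on $S^1\times S^1$ of order at most $d_a+d_b+5$.

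Suppose that $f$ and $h$ are supported in disjoint regions $O_1$ and $O_2$. The cutoffs of $X_1:=\phi_{O_1}(a[f])$ and $X_2:=\phi_{O_2}(b[h])$ commute, so
\[
\langle X_1^{(k)*}u',X_2^{(k)}u\rangle=\langle X_2^{(k)*}u',X_1^{(k)}u\rangle.
\]
Letting $k\to\infty$ gives $B(f,h)=0$. The distribution is thus supported on the diagonal.

A distribution of order less than $N$ annihilates any function whose derivatives of order less than $N$ vanish on its support \cite[Thm.~2.3.3]{Hor90}. Applying this to the functions $(z-w)^Nz^mw^n$ shows that $\langle u',(z-w)^N[Y(a,z),Y(b,w)]u\rangle=0$. As $u$ and $u'$ were arbitrary, the lemma follows.
\end{proof}

Since $\Omega[f]=\hat f(0)\Omega$, we have $Y(\Omega,z)=\id$. By \eqref{eq: decomposition}, we may therefore extend $Y$ to a linear map on all of $V$ by setting
\begin{equation}\label{eq: def of Y}
Y(L_{-1}^kv,z):=\tfrac{d^k}{dz^k}\,Y(v,z)\qquad(v\text{ quasi-primary}).
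\end{equation}
In terms of modes, we then have
\begin{equation}\label{eq: derivative}
(L_{-1}v)_n=-(n+d)\,v_n\qquad\text{for all }v\in V(d).
\end{equation}

\subsection{The conformal vector}

Let $L_n$ be the Virasoro operators of Theorem~\ref{thm: Virasoro}, and put $\nu:=L_{-2}\Omega$.

\begin{thm}\label{thm: VOA}
The data $(V,Y,\Omega,\nu)$ form a vertex operator algebra, and $\nu_n=L_n$ for all $n\in\bbZ$.
\end{thm}

\begin{proof}
We have $L_n\Omega=0$ for $n\ge-1$. The Virasoro relations then give $\nu\in Q(2)$ and $L_{-1}^n\nu/n!=L_{-n-2}\Omega$, so that $T(f)\Omega=\nu[f]$. Let $f$ be real, smooth, and supported in an interval $I$. The diffeomorphisms $\exp(tf\partial_\theta)$ fix $I'$ pointwise, so $T(f)$ is affiliated with $\cA(I')'=\cA(I)$. By (F1), it extends $\phi_O(\nu[f])$ for any region $O\supset I$. Hence $T(f)|_V=\phi(\nu,f)$. Such functions $f$ span $C^\infty(S^1)$, and therefore $\nu_n=L_n$.

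The remaining axioms of Definition~\ref{def: VOA} hold for quasi-primary vectors by Lemmas~\ref{lem: modes} and~\ref{lem: locality}. They pass to all vectors by differentiating, in view of \eqref{eq: def of Y}. (In the locality axiom, each derivative increases $N$ by one.)
\end{proof}

\subsection{Unitarity}

\begin{thm}\label{thm: unitary}
The inner product of $H_0$ and the modular conjugation $\Theta$ make $V$ a unitary vertex operator algebra.
\end{thm}

\begin{proof}
Let $v$ be quasi-primary. By (F3) and \eqref{eq: covariance of vectors}, we have $\Theta\phi(v,f)\Theta=\phi(\Theta v,\overline{f\circ\vartheta})$. Taking $f=z^n$ gives $\Theta v_n\Theta=(\Theta v)_n$. Likewise, \eqref{eq: adjoint of fields} gives \eqref{eq: invariance} for $v$.

To treat general vectors, put $\Lambda:=L_{-1}+L_0$. By \eqref{eq: derivative} we have $(\Lambda v)_n=-nv_n$ for all $v\in V$. The operator $\Lambda$ commutes with $\Theta$, and $(\Lambda v)^\dagger=-\Lambda v^\dagger$ because $e^{L_1}(L_0-L_{-1})e^{-L_1}=-\Lambda$. So if the two identities hold for $v$, then they hold for $\Lambda v$. The vectors $\Lambda^kv$ with $v$ quasi-primary span $V$, so both identities hold in general.

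Finally, $\Theta\Omega=\Omega$. By \eqref{eq: invariance}, the operator $(\Theta\nu)_{-2}$ is adjoint to $L_2$, and so equals $L_{-2}$. Applying it to $\Omega$ gives $\Theta\nu=\nu$.
\end{proof}

\section{From the VOA back to the net}\label{sec: back}

\begin{thm}\label{thm: net}
If $v\in V$ and $f\in C^\infty(S^1)$ is supported in a region $O$, then $Y(v,f)$ is affiliated with $\cA(O)$. The unitary VOA $V$ is AQFT-local, and $\cA_V=\cA$.
\end{thm}

\begin{proof}
If $v$ is quasi-primary, then \eqref{eq: order} shows that $\sum\hat f(n)v_n$ converges on $V$ to $\phi(v,f)$. By \eqref{eq: derivative}, smearing $L_{-1}v$ against $f$ is the same as smearing $v$ against $(i\partial_\theta-d)f$, for any $v\in V(d)$. So for an arbitrary $v\in V$, the series $\sum\hat f(n)v_n$ converges on $V$ to a finite sum of quasi-primary fields, each smeared against a function supported in $O$. This sum is $\phi_O(\xi)|_V$ for some $\xi\in\cF(O)$. By Theorem~\ref{thm: core} its closure is
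\[
Y(v,f)=\phi_O(\xi),
\]
which is affiliated with $\cA(O)$. Two non-zero functions with disjoint supports are supported in disjoint regions, so $V$ is AQFT-local. By \eqref{eq: outer}, we also have $\cA_V(I)\subset\cA(I)$.

For the reverse inclusion, let $\cB(I)\subset\cA_V(I)$ be the von Neumann algebra generated by the fields $Y(v,f)$ with $v$ quasi-primary and $f$ supported in the interior of $I$. By (F3), it is invariant under the M\"obius transformations that preserve $I$. By Theorem~\ref{thm: standard}(iii), it is therefore invariant under the modular group of $(\cA(I),\Omega)$.

For such $v$ and $f$, the closure of $\cB(I)\Omega$ contains $Y(v,f)\Omega=v[f]$. It also contains $w^{L_0}v[f]$ for $w\in S^1$ near $1$, since a small rotation of $f$ is still supported in the interior of $I$. By Lemma~\ref{lem: span}, it contains the homogeneous components $\hat f(-n-d)L_{-1}^nv/n!$. As $v$ and $f$ vary, these span $V$, so $\Omega$ is cyclic for $\cB(I)$. By Takesaki's theorem \cite{Tak72}, a von Neumann subalgebra of $\cA(I)$ that is invariant under the modular group and has $\Omega$ as a cyclic vector is all of $\cA(I)$. Thus $\cB(I)=\cA_V(I)=\cA(I)$.

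The two nets have the same action of $\Diff(S^1)$, because they have the same Virasoro operators by Theorem~\ref{thm: VOA}.
\end{proof}

This proves Theorem~\ref{thm: A}. It remains to justify the word `canonical'.

\begin{prop}\label{prop: unique}
Let $(\tilde Y,\tilde\Theta)$ be a unitary VOA structure on the inner product space $V$, with vacuum $\Omega$ and with the Virasoro operators of $\cA$. Suppose that $\tilde Y(v,f)$ is affiliated with $\cA(I)$ whenever $\supp f\subset I$. Then $\tilde Y=Y$ and $\tilde\Theta=\Theta$.
\end{prop}

\begin{proof}
Let $v\in Q(d)$. The vacuum and translation axioms give $\tilde Y(v,z)\Omega=e^{zL_{-1}}v$, so $\tilde Y(v,f)\Omega=v[f]$. By (F1), the operator $\tilde Y(v,f)$ agrees with $\phi(v,f)$ on $V$ when $f$ is supported in an interval, and hence for all smooth $f$. So $\tilde Y(v,z)=Y(v,z)$. By \eqref{eq: invariance}, we then have $\tilde\Theta v=(-1)^d(v_d)^*\Omega=\Theta v$. Both equalities extend from $v$ to $L_{-1}^kv$, by the translation axiom and because both involutions commute with $L_{-1}$.
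\end{proof}

If $\cA=\cA_W$, then the finite energy vectors of $\cA$ are $W$, and the VOA structure of $W$ satisfies the hypotheses of the proposition by the definition of $\cA_W$. This proves Theorem~\ref{thm: B}. The VOA constructed in \cite{HT25} also satisfies them \cite[Prop.~8.8]{HT25}, and so coincides with ours.

\begin{rem}
We used diffeomorphism covariance only in the statements about $\nu$ and the action of $\Diff(S^1)$. For a M\"obius covariant net as in Definition~\ref{def: net}, the same proof makes $V$ a unitary M\"obius vertex algebra in the sense of \cite{RTT22}, whose smeared fields generate the net. The one additional axiom to check is
\[
[L_1,Y(v,z)]=Y\big((z^2L_{-1}+2zL_0+L_1)v,z\big).
\]
It holds for quasi-primary $v$ by Lemma~\ref{lem: modes}, and its derivative in $z$ is the same identity for $L_{-1}v$.
\end{rem}

\end{document}
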